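\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Aff}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\newcommand{\diver}{\mathop{\rm div}\nolimits}
\newcommand{\cost}{\mathop{\rm cost}\nolimits}

\theoremstyle{plain}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
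\numberwithin{equation}{section}

\begin{document}
\title{A short proof of approximate controllability of the 3D~Navier--Stokes system via polygonal paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nersesyan proved that the 3D Navier--Stokes system on the torus is approximately controllable in small time by a finite-dimensional force that is an affine function of the initial state and the target. We give an elementary proof of this theorem which avoids the linearised Euler system. The control is read off from a polygonal line in the space of trigonometric polynomials, and a single energy estimate shows that the solution follows this line. The same argument lowers the dimension of the control space from $64$ to $12$ and gives a control that does not depend on the viscosity.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{S:0}

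We study the motion of a viscous incompressible fluid on $\T^3=\R^3/2\pi\Z^3$, governed by the Navier--Stokes (NS) system
\begin{equation}\label{0.1}
\p_t u-\nu\Delta u+\lag u,\nabla\rag u+\nabla p=h(t,x)+\eta(t,x),\qquad \diver u=0.
\end{equation}
The viscosity $\nu>0$, a time interval $J_T=[0,T]$, an integer $k\ge3$, and a force $h\in L^2(J_T,H^{k-1})$ are fixed throughout. Here $H^k$ is the Sobolev space of divergence-free fields with zero mean. The function $\eta$ is a control with values in a finite-dimensional space $\HH$. After the Leray projection, the Cauchy problem for~\eqref{0.1} becomes
\begin{equation}\label{0.2}
\dot u+\nu Lu+B(u)=h+\eta,\qquad u(0)=u_0
\end{equation}
(see the Notation below). For a frequency $\ell\in\Z^3_*$, let
$$
E_\ell=\{a\cos\lag\ell,x\rag+b\sin\lag\ell,x\rag:\ a,b\in\ell^\bot\}.
$$
In this introduction, the control space is the $12$-dimensional space
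\begin{equation}\label{0.3}
\HH=E_{(1,0,0)}+E_{(0,1,0)}+E_{(0,0,1)}.
\end{equation}

\begin{mt}
For every $\de\in(0,1]$, there are a bounded linear operator $R_\de:H^k\times H^k\to L^2(J_{T\de},\HH)$ of finite rank and a function $\zeta_\de\in L^2(J_{T\de},\HH)$, both independent of $\nu$ and $h$, with the following property. Let $K$ be a bounded subset of $H^{k+1}$ or, more generally, a relatively compact subset of $H^k$. If $\de$ is small enough, then for all $u_0,u_1\in K$ problem~\eqref{0.2} with the control
\begin{equation}\label{0.4}
\eta_\de=R_\de(u_0,u_1)+\zeta_\de
\end{equation}
has a strong solution $u$ on $J_{T\de}$, and
\begin{equation}\label{0.5}
\sup_{u_0,u_1\in K}\|u(T\de)-u_1\|_k\to0\quad\text{as $\de\to0^+$}.
\end{equation}
\end{mt}

This statement contains the Main Theorem of Nersesyan~\cite{Ner21a}, in which $K$ is bounded in $H^{k+1}$ and the control takes values in the $64$-dimensional space $\sum_{0<|\ell|\le2}E_\ell$. Other sets of forced frequencies are treated in Section~\ref{S:2}. As in~\cite{Ner21a}, a result in fixed time follows.

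\begin{corollary*}
Given $u_0,u_1\in H^k$ and $\e>0$, one can find $\eta\in L^2(J_T,\HH)$ for which problem~\eqref{0.2} has a strong solution on $J_T$ with $\|u(T)-u_1\|_k<\e$.
\end{corollary*}

The control of fluids by finitely many Fourier modes began with the work of Agrachev and Sarychev~\cite{AS05,AS06} in dimension two. Their Lie algebraic method was carried over to the 3D NS system by Shirikyan~\cite{Shi06,Shi07}, to the 3D Euler system by Nersisyan~\cite{Nrs10}, and to 3D rectangles by Phan and Rodrigues~\cite{PR19}. Nersesyan~\cite{Ner15} characterised the admissible sets of frequencies. Glatt-Holtz, Herzog, and Mattingly~\cite{GHM18} developed a version of the method based on short large pulses, in the spirit of Jurdjevic and Kupka~\cite{JK85}; see also~\cite{Ner21b}. The Corollary is known from~\cite{Shi06,Shi07,Ner15}, and~\cite{Shi07} provides controls depending continuously on the target. For later results on forces localised in physical space, which we do not consider, see~\cite{NR22,LLWZ26}.

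The affine formula~\eqref{0.4} is due to~\cite{Ner21a}, and we know of no other proof of it. That proof follows the return method of Coron~\cite{Cor96} and has four parts. The NS system is first compared with the Euler system linearised around a special trajectory, built from an observable family of functions. The linearised system is then shown to be approximately controllable, by duality and by differentiating its propagator twice in the initial time. Next, a result of~\cite{KNS20} supplies an approximate right inverse of the resolving operator. Finally, a saturation property is checked by following the Leray projections of interacting modes.

Our proof needs no linearised equation, observable family, duality, or right inverse. We join the low-frequency parts of $u_0$ and $u_1$ by a polygonal line $w(t)$ for which both $w$ and $\dot w+B(w)-\eta$ are small in $L^1$ with respect to time. A direction is called free if one can move along it in this manner. Directions in $\HH$ are clearly free. Suppose that $\varphi$ and $\xi$ are free and $B(\varphi)=0$. To move by $sQ(\varphi,\xi)$, where $Q$ is the polarisation of $B$, we add
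\begin{equation}\label{0.6}
\sigma=\lambda^2\varphi-\lambda s\,\xi,\qquad \lambda\gg1,
\end{equation}
drift without control for the time $\lambda^{-3}$, and subtract $\sigma$. This works because
$$
-\lambda^{-3}B(\sigma)=sQ(\varphi,\xi)+O(\lambda^{-1}),\qquad \lambda^{-3}\sigma=O(\lambda^{-1}).
$$
Since $\sigma$ is affine in $s$ and the duration does not involve $s$, the control remains affine in the data however many times the construction is nested.

The ingredients of this step are borrowed. Adding a large profile, drifting, and removing the profile is the mechanism of~\cite{GHM18,Ner21b}. Unequal weights are used to isolate the mixed term of a quadratic nonlinearity in~\cite[Section~2.3]{Shi18}, and a large profile independent of the data is what makes the control affine in~\cite{Ner21a}. Our contribution is to observe that~\eqref{0.6} preserves affine dependence, and to run the whole induction on polygonal lines rather than on solutions. The Lie algebraic proofs pass to a limit in the PDE at each level of the induction, whereas here the PDE is solved only once. We also derive the saturation property from a single identity in which the pressure vanishes. The controllability of the linearised Euler system, an intermediate result of~\cite{Ner21a}, is neither used nor reproved.

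Section~\ref{S:1} contains the energy estimate and the construction of the control for any saturating space $\HH$. In Section~\ref{S:2}, we specialise to spaces of Fourier modes and obtain the Main Theorem. Section~\ref{S:3} shows that these spaces are saturating. The only facts taken from the literature are local solvability and the two classical inequalities~\eqref{1.1}.

\subsection*{Notation}

We write $J_\tau=[0,\tau]$ and $\Z^3_*=\Z^3\setminus\{0\}$. The scalar and vector products in $\R^3$ are $\lag a,b\rag$ and $a\times b$, and $\ell^\bot\subset\R^3$ is the plane orthogonal to $\ell$.

\smallskip\noindent
$H$ is the space of divergence-free fields in $L^2(\T^3,\R^3)$ with zero mean, $\Pi$ is the orthogonal projection onto $H$, and $L=-\Delta$. The space $H^k=H^k(\T^3,\R^3)\cap H$ carries the scalar product $(u,v)_k=(L^{k/2}u,L^{k/2}v)_{L^2}$ and the norm $\|\cdot\|_k$.

\smallskip\noindent
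$\PP=\sum_{\ell\in\Z^3_*}E_\ell$ is the space of trigonometric polynomials in $H$, and $P_N$ is the orthogonal projection onto $\sum_{0<|\ell|\le N}E_\ell$.

\smallskip\noindent
$B(u,v)=\Pi(\lag u,\nabla\rag v)$, $B(u)=B(u,u)$, and $Q(u,v)=B(u,v)+B(v,u)$. These operations preserve $\PP$, and $B(u+v)=B(u)+Q(u,v)+B(v)$.

\smallskip\noindent
$C$ stands for positive constants depending at most on $k$, $\nu$, and $T$.

\section{Polygonal paths and approximate controllability}\label{S:1}

In this section, $\HH$ is any finite-dimensional subspace of $\PP$.

\subsection{Perturbative result}\label{S:1.1}

For $k\ge3$, $u\in H^k$, and $v\in H^{k+1}$, one has (see~\cite{Kat72,CF88})
\begin{equation}\label{1.1}
\|B(u,v)\|_k\le C\|u\|_k\|v\|_{k+1},\qquad |(B(u,v),v)_k|\le C\|u\|_k\|v\|_k^2.
\end{equation}
A strong solution on $J_\tau$ is a solution in $C(J_\tau,H^k)\cap L^2(J_\tau,H^{k+1})$. We use local solvability in the following form. If $u_0\in H^k$ and $h+\eta\in L^2(J_\tau,H^{k-1})$, then problem~\eqref{0.2} has a unique maximal strong solution, and this solution is defined on all of $J_\tau$ unless its $H^k$ norm is unbounded. This is the usual consequence of the contraction principle and the bound $\|B(u,v)\|_{k-1}\le C\|u\|_k\|v\|_k$; cf.~\cite[Chapter~17]{Tay96}.

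A \emph{path} $\gamma$ consists of times $0=t_0<\dots<t_n=\tau$, vertices $w_0,\dots,w_n\in\PP$, and forces $\eta_1,\dots,\eta_n\in\HH$. Let $w:J_\tau\to\PP$ be the piecewise linear interpolation of the values $w(t_j)=w_j$, and let $\eta(t)=\eta_j$ for $t_{j-1}<t<t_j$. We call $\tau$ the duration of $\gamma$ and $\eta$ its control, and we set
\begin{equation}\label{1.2}
\cost(\gamma)=\int_0^\tau\bigl(1+\|w\|_{k+2}+\|\dot w+B(w)-\eta\|_k\bigr)\,\dd t.
\end{equation}
The cost is at least the duration, and it is additive when paths are concatenated. The next proposition says that solutions follow cheap paths.

\begin{proposition}\label{P:1.1}
There is $C_0=C_0(k,\nu)>0$ with the following property. If $u_0\in H^k$ and a path $\gamma$ of duration $\tau\le T$ satisfy
$$
\rho:=\|u_0-w(0)\|_k^2+C_0\Bigl(\cost(\gamma)+\int_0^\tau\|h\|_{k-1}^2\,\dd t\Bigr)<1,
$$
then problem~\eqref{0.2} with the control of $\gamma$ has a strong solution $u$ on $J_\tau$, and $\|u(t)-w(t)\|_k^2\le\rho$ for all $t\in J_\tau$.
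\end{proposition}

\begin{proof}
Let $u$ be the maximal solution, $r=u-w$, and $g=\dot w+B(w)-\eta$. Then
$$
\dot r+\nu Lr+B(w+r,r)+B(r,w)=h-\nu Lw-g.
$$
On compact intervals of existence, $r$ is square integrable in $H^{k+1}$ and $\dot r$ in $H^{k-1}$. We may therefore pair the equation with $L^kr$, and~\eqref{1.1} gives
\begin{align*}
\frac12\frac{\dd}{\dd t}\|r\|_k^2+\nu\|r\|_{k+1}^2&\le C\bigl(\|w\|_{k+1}+\|r\|_k\bigr)\|r\|_k^2\\
&\quad+\|h\|_{k-1}\|r\|_{k+1}+\bigl(\nu\|w\|_{k+2}+\|g\|_k\bigr)\|r\|_k.
\end{align*}
The term containing $h$ is at most $\nu\|r\|_{k+1}^2+(4\nu)^{-1}\|h\|_{k-1}^2$. Hence, as long as $\|r\|_k\le1$, we have
$$
\frac{\dd}{\dd t}\|r\|_k^2\le C_0\bigl(1+\|w\|_{k+2}+\|g\|_k+\|h\|_{k-1}^2\bigr),
$$
and integration yields $\|r(t)\|_k^2\le\rho<1$. Thus the continuous function $\|r\|_k$, which starts below $1$, never reaches $1$. So $u$ is bounded in $H^k$, it is defined on $J_\tau$, and the estimate holds on the whole interval.
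\end{proof}

\subsection{Formulation and proof}\label{S:1.2}

We construct cheap paths under an algebraic assumption on $\HH$.

\begin{definition}\label{D:1.2}
The space $\HH$ is \emph{saturating} if $V=\PP$ is the only vector space such that $\HH\subset V\subset\PP$ and
\begin{equation}\label{1.3}
\varphi,\xi\in V,\quad B(\varphi)=0\qquad\Longrightarrow\qquad Q(\varphi,\xi)\in V.
\end{equation}
\end{definition}

The paths will depend on the parameter $z=(u_0,u_1)\in Z:=H^k\times H^k$. Let $\Aff$ be the space of all finite sums $X(z)=\sum_j s_j(z)\xi_j$, where $\xi_j\in\PP$ and the functions $s_j:Z\to\R$ are continuous and affine. An \emph{affine path} from $X\in\Aff$ to $Y\in\Aff$ is a family of paths $\gamma_z$, $z\in Z$, such that
\begin{itemize}
\item the times $t_0,\dots,t_n$ do not depend on $z$;
\item the vertices and forces, as functions of $z$, belong to $\Aff$, with $w_0=X$ and $w_n=Y$.
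\end{itemize}
For $M>0$, put $Z_M=\{z\in Z:\|u_0\|_k\le M,\ \|u_1\|_k\le M\}$ and
$$
d_M(X,Y)=\inf_\gamma\,\sup_{z\in Z_M}\cost(\gamma_z),
$$
where $\gamma$ runs over the affine paths from $X$ to $Y$. Concatenation shows that
\begin{equation}\label{1.4}
d_M(X,Y)\le d_M(X,X')+d_M(X',Y)\quad\text{for $X,X',Y\in\Aff$}.
\end{equation}

\begin{proposition}\label{P:1.3}
If $\HH$ is saturating, then $d_M(X,Y)=0$ for all $M>0$ and $X,Y\in\Aff$.
\end{proposition}

\begin{proof}
{\it Step~1.~Reduction.} Fix $M$. We say that $\xi\in\PP$ is \emph{free} if
$$
d_M(X,X+s\xi)=0\quad\text{for all $X\in\Aff$ and all continuous affine $s:Z\to\R$}.
$$
Multiples of free vectors are free, and by~\eqref{1.4} so are their sums. Thus the free vectors form a subspace $V\subset\PP$. Since any difference $Y-X$ is a finite sum of terms $s_j\xi_j$, the proposition will follow from~\eqref{1.4} if $V=\PP$. It is therefore enough to check that $V$ contains $\HH$ and satisfies~\eqref{1.3}. Below, $X$ and $s$ are arbitrary and fixed, and all $O(\cdot)$ bounds are uniform in $z\in Z_M$ and in time.

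\smallskip
{\it Step~2.~Inclusion $\HH\subset V$.} For $\xi\in\HH$, join $X$ to $X+s\xi$ by one segment of duration $\tau$, with the force $\eta=\tau^{-1}s\xi$. Then $\dot w=\eta$, and $w$ is bounded in $H^{k+2}$ independently of $\tau$. The cost is $O(\tau)$, and $\tau$ is arbitrarily small.

\smallskip
{\it Step~3.~Proof of~\eqref{1.3}.} Let $\varphi,\xi\in V$ and $B(\varphi)=0$. For $\lambda\ge1$, define two elements of $\Aff$ by
$$
Y=X+sQ(\varphi,\xi),\qquad \sigma=\lambda^2\varphi-\lambda s\,\xi.
$$
As $\varphi$ and $\xi$ are free, we have $d_M(X,X+\sigma)=d_M(Y+\sigma,Y)=0$ for each fixed $\lambda$. Hence
\begin{equation}\label{1.5}
d_M(X,Y)\le d_M(X+\sigma,Y+\sigma).
\end{equation}
Join $X+\sigma$ to $Y+\sigma$ by one segment of duration $\lambda^{-3}$, with zero force:
$$
w(t)=\sigma+v(t),\qquad v(t)=X+\lambda^3t\,sQ(\varphi,\xi),\qquad 0\le t\le\lambda^{-3}.
$$
In $H^{k+2}$, we have $v=O(1)$ and $\sigma=O(\lambda^2)$. Since $B(\varphi)=0$,
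$$
B(\sigma)=-\lambda^3sQ(\varphi,\xi)+\lambda^2s^2B(\xi)=-\dot w+\lambda^2s^2B(\xi).
$$
Consequently,
$$
\dot w+B(w)=\lambda^2s^2B(\xi)+Q(\sigma,v)+B(v)=O(\lambda^2)\quad\text{in $H^k$}.
$$
The integrand in~\eqref{1.2} is thus $O(\lambda^2)$, and the cost is $O(\lambda^{-1})$. Letting $\lambda\to\infty$ in~\eqref{1.5}, we get $d_M(X,Y)=0$. So $Q(\varphi,\xi)$ is free.
\end{proof}

Together, the two propositions give controllability.

\begin{theorem}\label{T:1.4}
The conclusion of the Main Theorem holds for every saturating space $\HH$.
\end{theorem}

\begin{proof}
{\it Step~1.~Choice of the control.} Let $\de\in(0,1]$ and $N=\de^{-1/4}$. By Proposition~\ref{P:1.3}, there is an affine path from $X(z)=P_Nu_0$ to $Y(z)=P_Nu_1$ whose cost is less than $T\de$ for all $z\in Z_N$. Its duration is then also less than $T\de$. Extend it to the duration $T\de$ by staying at $Y$ with zero force. For $z\in Z_N$, we have $\|Y\|_{k+2}\le N^3$ and, by~\eqref{1.1}, $\|B(Y)\|_k\le CN^3$. So the extended affine path satisfies
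\begin{equation}\label{1.6}
\sup_{z\in Z_N}\cost(\gamma_z)\le CN^3\de=C\de^{1/4}.
\end{equation}
Let $\eta_\de(z)$ be the control of $\gamma_z$. By the definition of an affine path, $\eta_\de$ is a continuous affine map from $Z$ to the finite-dimensional space of $\HH$-valued step functions on a fixed partition of $J_{T\de}$. This gives~\eqref{0.4}, with $\zeta_\de=\eta_\de(0)$ and $R_\de=\eta_\de-\zeta_\de$. The construction does not involve $\nu$, $h$, or $K$.

\smallskip
{\it Step~2.~Convergence.} Since $K$ is relatively compact in $H^k$, we have $K\times K\subset Z_N$ for small $\de$, and
$$
\kappa_\de:=\sup_{v\in K}\|v-P_Nv\|_k\to0\quad\text{as $\de\to0^+$}.
$$
By~\eqref{1.6}, for small $\de$ and $z\in K\times K$, the number $\rho$ in Proposition~\ref{P:1.1} does not exceed
$$
\rho_\de:=\kappa_\de^2+C\de^{1/4}+C_0\int_0^{T\de}\|h\|_{k-1}^2\,\dd t,
$$
which tends to zero with $\de$. Once $\rho_\de<1$, the solution exists on $J_{T\de}$, and $\|u(T\de)-u_1\|_k\le\rho_\de^{1/2}+\kappa_\de$. This proves~\eqref{0.5}.
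\end{proof}

To pass to a fixed time, we alternate control and free motion, as is done in~\cite[Corollary~1.4]{Ner21a}.

\begin{corollary}\label{C:1.5}
The conclusion of the Corollary holds for every saturating space $\HH$.
\end{corollary}

\begin{proof}
Assume $\e<1$ and choose $w\in\PP$ with $\|w-u_1\|_k<\e/2$. Apply Proposition~\ref{P:1.1}, with a shifted time origin, to the constant path $w$ with zero force. Since $\|h\|_{k-1}^2$ is integrable, we obtain $\theta>0$ such that, on any subinterval of $J_T$ of length at most $\theta$, an uncontrolled solution starting within $\e/4$ of $w$ in $H^k$ exists and stays within $\e/2$ of $w$. Divide $J_T$ into finitely many intervals of length at most $\theta$. On each of them in turn, use Theorem~\ref{T:1.4} to come within $\e/4$ of $w$ before the interval ends, and then switch the control off. The resulting solution is defined on $J_T$, and $\|u(T)-u_1\|_k<\e$.
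\end{proof}

\section{Proof of the Main Theorem}\label{S:2}

For a finite set $\KK\subset\Z^3_*$, put $\HH(\KK)=\sum_{\ell\in\KK}E_\ell$. The set $\KK$ is called a \emph{generator} if it generates the additive group $\Z^3$. The next result is established in Section~\ref{S:3}.

\begin{theorem}\label{T:2.1}
For any finite generator $\KK$, the space $\HH(\KK)$ is saturating. In particular, Theorem~\ref{T:1.4} and Corollary~\ref{C:1.5} apply to it.
\end{theorem}

\begin{proof}[Proof of the Main Theorem and the Corollary]
The space~\eqref{0.3} is $\HH(\KK)$, where $\KK$ is the standard basis of $\Z^3$. Both statements are therefore special cases of Theorem~\ref{T:2.1}.
\end{proof}

\begin{remark}\label{R:2.2}
Theorem~2.2 of~\cite{Ner21a} gives controllability for more general finite symmetric sets $\KK$, namely those for which iterating $Q$ on $\HH(\KK)$ in a prescribed way produces a dense subspace. The control space there is spanned by $\HH(\KK)$ and $Q(\HH(\KK),\HH(\KK))$. Such a set $\KK$ must be a generator, since $Q$ creates no frequency outside the group generated by $\KK$. So Theorem~\ref{T:2.1} covers these cases as well, with the smaller control space $\HH(\KK)$. Our proofs are also unchanged on any flat 3D torus, with $\Z^3$ replaced by its lattice of frequencies. This includes the rescaled frequencies of~\cite[Section~2.1]{Ner21a}.
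\end{remark}

\section{Saturation property}\label{S:3}

It remains to prove Theorem~\ref{T:2.1}. Computations of this kind go back to Romito~\cite{Rom04}, and the detour through a third frequency in Step~2 is taken from~\cite{Ner15} and~\cite[Section~3]{Ner21a}. By using the three frequencies symmetrically, we avoid the projections and the case distinction of the latter proof.

Let $V$ be a vector space satisfying~\eqref{1.3} and $\HH(\KK)\subset V\subset\PP$. For $\ell\in\Z^3_*$, consider the subspace
$$
V_\ell=\{b\in\ell^\bot:\ b\cos\lag\ell,x\rag\in V\ \text{ and }\ b\sin\lag\ell,x\rag\in V\},
$$
and let $\Lambda=\{\ell\in\Z^3_*:V_\ell=\ell^\bot\}$. Then $\KK\subset\Lambda=-\Lambda$. We shall show that $\Lambda\cup\{0\}$ is closed under addition. As $\KK$ is a generator, this implies $\Lambda=\Z^3_*$, that is, $V=\PP$.

\smallskip
{\it Step~1.~Interaction of two modes.} We claim that, for $\ell_2\in\Z^3_*$,
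\begin{equation}\label{3.1}
\ell_1\in\Lambda,\quad b\in V_{\ell_2},\quad\lag b,\ell_1\rag\ne0\qquad\Longrightarrow\qquad\ell_1\times\ell_2\in V_{\ell_1+\ell_2}.
\end{equation}
The hypotheses force $\ell_1$ and $\ell_2$ to be non-parallel, so $\ell_1+\ell_2\ne0$. Write $e_\ell=e^{i\lag\ell,x\rag}$, and extend $\Pi$ linearly and $Q$ bilinearly to complex fields. A vector $c\in\ell^\bot$ lies in $V_\ell$ exactly when $ce_\ell\in V+iV$.

Put $a=\ell_1\times\ell_2\in\ell_1^\bot$. The real and imaginary parts of $ae_{\ell_1}$ belong to $V$. They are parallel to $a$ and constant in the direction of $a$, so $B$ vanishes on them. By~\eqref{1.3}, the complex space $V+iV$ contains
$$
Q(ae_{\ell_1},be_{\ell_2})=i\,\Pi\bigl[\bigl(\lag a,\ell_2\rag b+\lag b,\ell_1\rag a\bigr)e_{\ell_1+\ell_2}\bigr]=i\lag b,\ell_1\rag\,ae_{\ell_1+\ell_2}.
$$
The last equality holds because $a$ is orthogonal to $\ell_2$ and to $\ell_1+\ell_2$. This proves~\eqref{3.1}. If $\ell_2\in\Lambda$ is not parallel to $\ell_1$, a suitable $b$ always exists, so
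\begin{equation}\label{3.2}
\ell_1\times\ell_2\in V_{\ell_1+\ell_2}\quad\text{for all non-parallel $\ell_1,\ell_2\in\Lambda$}.
\end{equation}

\smallskip
{\it Step~2.~Non-parallel frequencies.} Let $\ell_1,\ell_2\in\Lambda$ be non-parallel. Choose $\ell_3\in\KK$ such that $\ell_1,\ell_2,\ell_3$ is a basis of $\R^3$, and set
$$
\ell=\ell_1+\ell_2,\qquad m=\ell_1+\ell_2+\ell_3.
$$
For any $y\ne0$, the three vectors $\ell_j\times y$ span $y^\bot$.

By~\eqref{3.2}, the space $V_\ell$ contains $\ell_1\times\ell_2$, which is not orthogonal to $\ell_3$. So~\eqref{3.1}, applied to the pair $(\ell_3,\ell)$, gives $\ell_3\times m=\ell_3\times\ell\in V_m$. All three vectors $\ell_j$ lie in $\Lambda$, and permuting them we get $\ell_j\times m\in V_m$ for $j=1,2,3$. Hence $m\in\Lambda$.

Now~\eqref{3.2}, applied to the pair $(-\ell_3,m)$, gives $\ell_3\times\ell=\ell_3\times m\in V_\ell$. We already know that $V_\ell$ contains $\ell_1\times\ell_2=\ell_1\times\ell=-\ell_2\times\ell$. Hence $\ell\in\Lambda$.

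\smallskip
{\it Step~3.~Parallel frequencies.} Let $\ell_1,\ell_2\in\Lambda$ be parallel, with $\ell_1+\ell_2\ne0$, and choose $\ell_3\in\KK$ not parallel to them. Each of the sums
$$
\ell_1+\ell_3,\qquad(\ell_1+\ell_3)+\ell_2,\qquad(\ell_1+\ell_2+\ell_3)+(-\ell_3)
$$
has two non-parallel terms. Three applications of Step~2 give $\ell_1+\ell_2\in\Lambda$, and Theorem~\ref{T:2.1} is proved.\qed

\end{document}
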